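# Strongly sublinear separators do not imply fractional treewidth-fragility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two conjectures of Dvořák on hereditary graph classes with strongly sublinear separators. The first says that every such class is fractionally treewidth-fragile. We disprove it by a class whose strong $r$-colouring numbers are $O(\log r\,(\log\log r)^4)$; in particular, its graphs have polylogarithmic treewidth. This is nearly optimal, because strong colouring numbers $o(\log r)$ do imply fragility. The second, weaker conjecture says that for arbitrary vertex costs there is a balanced separator that is cheap apart from a bounded number of vertices. We prove it.

## 1. Introduction

Graphs are finite and simple. Logarithms $\log$ are binary, and $\log^{(a)}$ is the $a$-fold iterated logarithm.

A *balanced separator* of $G$ is a vertex set whose deletion leaves components with at most $\frac23|V(G)|$ vertices. A hereditary class has *strongly sublinear separators* if, for some $\alpha<1$, its $n$-vertex graphs have balanced separators of size $O(n^\alpha)$. Equivalently, it has polynomial expansion [8].

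A class $\mathcal G$ is *fractionally treewidth-fragile* if for every $\varepsilon>0$ there is $k$ with the following property. Each $G\in\mathcal G$ has a random vertex set $X$ such that always $\operatorname{tw}(G-X)\le k$, and $\Pr[v\in X]\le\varepsilon$ for every vertex $v$. This abstraction of Baker's technique underlies general approximation schemes [2, 5, 11].

**Conjecture A** (Dvořák [2]). Every hereditary class with strongly sublinear separators is fractionally treewidth-fragile.

**Conjecture B** (Dvořák [3], [4, Conjecture 1]). For every such class $\mathcal G$ and every $t\ge1$ there is $z$ with the following property. For each $G\in\mathcal G$ and all costs $\rho:V(G)\to\mathbb R_{\ge0}$, there is a balanced separator $X\cup Z$ with $\rho(X)\le\rho(V(G))/t$ and $|Z|\le z$.

### Previous results

Conjecture A implies Conjecture B. It is known for proper minor-closed classes [1], for classes of bounded maximum degree [2], and for classes of bounded comparable box dimension [6]. It is still listed as open in [10] (September 2026).

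The best general bounds depend on $n=|V(G)|$. Conjecture A holds with $k$ polynomial in $\varepsilon^{-1}\log n$ [3]. Conjecture B holds with $z=e^{\operatorname{poly}(t)}\log^{(a)}n$ for each fixed $a$ [4].

### New results

Call $G$ *$(k,\theta)$-resistant* if there is a probability measure $w$ on $V(G)$ such that $w(Y)\le\theta$ whenever $\operatorname{tw}(G[Y])<k$. If $\theta<1$ is fixed and a class contains a $(k,\theta)$-resistant graph for every $k$, then the class is not fractionally treewidth-fragile. Indeed, a random set $X$ as above has $\mathbb E\,w(V(G)\setminus X)\ge1-\varepsilon$.

The strong colouring number $\operatorname{scol}_r$ is defined in Section 2.

**Theorem 1.** For each item below there is a sequence of graphs $(G_k)_{k\ge1}$ with the stated properties. Implied constants do not depend on $k$.

- **(a)** Given $\theta\in(0,1)$: $G_k$ is $(k,\theta)$-resistant and $\operatorname{scol}_r(G_k)=O(\log^7r)$.
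- **(b)** $G_k$ is $(k,\frac45)$-resistant and $\operatorname{scol}_r(G_k)=O(\log r\,(\log\log r)^4)$.
- **(c)** Given $\alpha\in(0,1)$: $G_k$ is $(k,\frac45)$-resistant and $\operatorname{scol}_r(G_k)=O(r^\alpha)$. Moreover, for some $\gamma>0$ and all large $k$, the order $n$ of $G_k$ satisfies $k\ge(\log n)^{\gamma/\log^{(4)}n}$.

Every $n$-vertex subgraph of a graph $G$ has treewidth less than $\operatorname{scol}_n(G)$ (see Section 2). So in each case the class of all subgraphs of the $G_k$ has strongly sublinear separators. Hence **Conjecture A is false**, even for subgraph-closed classes of treewidth $O(\log n\,(\log\log n)^4)$. This also refutes Munaro's analogue for the tree-independence number, which implies Conjecture A [10]. By (c), the polylogarithmic bound of [3] cannot be lowered even to $\exp((\log\log n)^{0.99})$.

The growth rate in (b) is optimal up to the factor $(\log\log r)^4$.

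**Theorem 2.** Suppose $\operatorname{scol}_r(G)\le f(r)$ for all $G\in\mathcal G$ and all $r$, where $\liminf_{r\to\infty}f(r)/\log r=0$. Then $\mathcal G$ is fractionally treewidth-fragile.

Although cheap deletions cannot ensure bounded treewidth, they can ensure bounded diameter. The *weak diameter* of $S\subseteq V(G)$ is the largest distance in $G$ between two vertices of $S$.

**Theorem 3.** Let $\mathcal G$ be a hereditary class with strongly sublinear separators, and let $\varepsilon>0$. There is $D$ with the following property. For every $G\in\mathcal G$ and $\rho:V(G)\to\mathbb R_{\ge0}$, there is a set $X$ with $\rho(X)\le\varepsilon\rho(V(G))$ such that every component of $G-X$ has weak diameter at most $D$ in $G$.

**Theorem 4.** Conjecture B is true. It remains true when balance is measured by arbitrary nonnegative vertex weights.

### Methods and credit

Our starting point is the work of Dvořák, McCarty and Norin [7] on intersection graphs of convex shapes. They obtain separators indirectly: they order the shapes by volume and bound the strong colouring numbers by a packing argument. They also build examples by attaching hubs at separated distance scales, so that few hubs are visible at any given radius.

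Our counterexample also has hubs at each scale, and its separators are certified by strong colouring numbers. The new point is that each scale forces the connections at the next scale, with a summable loss. The recursion uses transversals, as does Zykov's construction of triangle-free graphs of large chromatic number.

For Theorem 3 we replace geometric volume by the stationary measure of a random walk and prove a combinatorial version of the packing argument. We then compare growth with spectral radius, in the tradition of Kesten's work on amenability.

## 2. Strong colouring numbers

Let $\prec$ be a linear order of $V(G)$. We call $u$ *earlier* than $v$ if $u\prec v$. For $u\prec v$, let $\lambda(u,v)$ be the least length of a $u$–$v$ path whose internal vertices are all later than $v$, or $\infty$ if there is none. Then
$$\operatorname{scol}_r(G)=\min_\prec\max_v\bigl(1+|\{u\prec v:\lambda(u,v)\le r\}|\bigr).$$
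This parameter does not increase on taking subgraphs. Concatenating paths gives
$$\lambda(u,v)\le\lambda(u,x)+\lambda(v,x)\qquad\text{whenever }u\prec v\prec x.\tag{1}$$

We use three standard facts about treewidth.

- If the earlier neighbours of each vertex form a clique of size at most $s$, then the treewidth is at most $s$.
- A graph of treewidth less than $k$ has a chordal supergraph with clique number at most $k$.
- A graph of treewidth less than $k$ has a balanced separator of size at most $k$.

Join all pairs with $\lambda<\infty$. By (1) and the first fact, $\operatorname{tw}(G)<\operatorname{scol}_{|V(G)|}(G)$, as used in the introduction.

**Proof of Theorem 2.** Given $\varepsilon$, choose $r\ge2$ so that $L=\lfloor\log r\rfloor$ satisfies $f(r)\le\varepsilon L$. Give $G\in\mathcal G$ an order attaining $\operatorname{scol}_r(G)$. For $0\le j<L$ put
$$X_j=\{v:\ 2^j<\lambda(u,v)\le2^{j+1}\text{ for some }u\prec v\}.$$
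Each vertex lies in fewer than $f(r)$ of these sets. So a uniformly random $X_j$ contains it with probability at most $\varepsilon$.

Let $F_j$ be the graph on $V(G)\setminus X_j$ joining the pairs with $\lambda\le2^j$. It contains $G-X_j$. If $u\prec v$ are earlier neighbours of $x$ in $F_j$, then $\lambda(u,v)\le2^{j+1}$ by (1). Since $v\notin X_j$, in fact $\lambda(u,v)\le2^j$. Thus earlier neighbourhoods in $F_j$ are cliques of size less than $f(r)$, and $\operatorname{tw}(G-X_j)<f(r)$. ∎

## 3. The construction

The parameters are integers $k,N\ge1$ and $m_0,\dots,m_N\ge2$, a real $\delta\in(0,1)$, and a probability vector $p^i$ on $\{1,\dots,m_i\}$ for each $i$. The vector $p^N$ is always uniform. Put
$$\mu=\max_im_i,\qquad q=\lceil kN\mu^5/\delta\rceil.$$

We define graphs $\Gamma_N,\Gamma_{N-1},\dots,\Gamma_0$, in this order. Each $\Gamma_i$ comes with:

- a linear order of its vertices;
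- a *label* in $\{i,\dots,N\}$ on each edge;
- a set of vertex sequences of length $m_i$, called its *tuples*;
- a probability distribution on its tuples.

An edge $e$ with label $l$ has *length* $\operatorname{len}(e)=2^l$.

**The first graph.** $\Gamma_N$ is a complete graph on $m_N$ vertices, ordered arbitrarily, with all labels $N$. Its only tuple lists all its vertices.

**From $\Gamma_{i+1}$ to $\Gamma_i$.** Write $m=m_i$. We arrange disjoint copies of $\Gamma_{i+1}$ in a rooted tree with levels $1,\dots,m$. Level 1 has one copy. For every copy at a level $j<m$ and every tuple $R$ of that copy, create $q$ child copies at level $j+1$. We say that they *hang from* $R$.

The path from the root to a copy at level $j$ determines tuples $R_1,\dots,R_{j-1}$. Here $R_l$ lies in the copy at level $l$ on the path, and the next copy on the path hangs from it. Call these tuples the *rows above* the copy.

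Join every vertex of each copy to every vertex in the rows above that copy, by an edge with label $i$. Edges inside copies keep their labels. Order the copies level by level, keeping the order inside each copy. This defines $\Gamma_i$.

An *array* is a sequence $(R_1,\dots,R_m)$, where $R_m$ is a tuple of a copy at level $m$ and $R_1,\dots,R_{m-1}$ are the rows above that copy. The tuples of $\Gamma_i$ are the transversals of arrays, that is, the sequences $(v_1,\dots,v_m)$ with $v_j\in R_j$ for all $j$.

A random tuple of $\Gamma_i$ is generated in two steps.

1. Choose a random tuple $R_1$ of the root copy. Given $R_1,\dots,R_{j-1}$, choose uniformly one of the $q$ copies hanging from $R_{j-1}$, and let $R_j$ be a random tuple of that copy. This yields the *random array*.
2. Given the array, choose the $v_j\in R_j$ independently, with the position of $v_j$ in $R_j$ distributed according to $p^{i+1}$.

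**The final graph.** Let $G$ be the spanning subgraph of $\Gamma_0$ formed by the edges with label $0$.

Put $d_l=m_lm_{l+1}$ for $l<N$, and $d_N=m_N$.

**Lemma 5.** Each $\Gamma_i$ has the following properties.

1. The entries of a tuple are distinct, and any two are joined by an edge with label $i$.
2. Each vertex is joined to at most $d_l$ earlier vertices by edges with label $l$.
3. If $u,v$ are distinct earlier neighbours of $x$, then $uv$ is an edge and $\operatorname{len}(uv)\le\operatorname{len}(ux)+\operatorname{len}(vx)$.

*Proof.* All three hold for $\Gamma_N$. Suppose they hold for $\Gamma_{i+1}$.

In a transversal, for $l<j$, the vertex $v_l$ lies in a row above the copy containing $v_j$. This gives property 1.

An earlier neighbour of $x$ lies either in the copy containing $x$ or in a row above it. These rows contain at most $d_i$ vertices in total. This gives property 2.

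For property 3 there are four cases.

- Both $u$ and $v$ lie in the copy containing $x$. Apply induction.
- One lies in that copy and the other in a row above it. Then $uv$ has label $i$, the smallest label in $\Gamma_i$.
- They lie in different rows above that copy. Again $uv$ has label $i$.
- They lie in the same row. By property 1 for $\Gamma_{i+1}$, we have $\operatorname{len}(uv)=2^{i+1}=\operatorname{len}(ux)+\operatorname{len}(vx)$. ∎

**Lemma 6.** $\displaystyle\operatorname{scol}_r(G)\le1+\sum_{0\le l\le\min(N,\log r)}d_l.$

*Proof.* Use the order of $\Gamma_0$. Let $u\prec v$, and take a $u$–$v$ path in $G$ with at most $r$ edges whose internal vertices are later than $v$. As a path in $\Gamma_0$, its edge lengths sum to at most $r$.

The latest internal vertex has two earlier neighbours on the path. By Lemma 5(3), we can bypass it in $\Gamma_0$ without increasing the total length. Repeating this shows that $uv$ is an edge of $\Gamma_0$ of length at most $r$. Now apply Lemma 5(2). ∎

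## 4. Subgraphs of small treewidth have small weight

Call a graph $F$ on $V(\Gamma_i)$ *admissible* if it is chordal and has clique number at most $k$. Its edges need not be related to those of $\Gamma_i$. The *value* of a tuple $T=(v_1,\dots,v_{m_i})$ is
$$\operatorname{val}_F(T)=\max\Bigl\{\sum_{j\in C}p^i_j:\ \{v_j:j\in C\}\text{ is a clique of }F\Bigr\}.$$
Let $g_i$ be the maximum of $\mathbb E\operatorname{val}_F(T)$ over admissible $F$, where $T$ is the random tuple of $\Gamma_i$. Clearly
$$g_N\le k/m_N.\tag{2}$$

**Lemma 7.** $G$ is $(k,g_0)$-resistant.

*Proof.* Let $w$ be the distribution of $v_j$, where $(v_1,\dots,v_{m_0})$ is the random tuple of $\Gamma_0$ and $j$ is drawn independently from $p^0$.

Suppose $\operatorname{tw}(G[Y])<k$. Take a chordal supergraph of $G[Y]$ on $Y$ with clique number at most $k$, and add the remaining vertices as isolated vertices. The result $F$ is admissible. By Lemma 5(1), every tuple $T$ is a clique of $G$, so its entries in $Y$ form a clique of $F$. Hence $w(Y)\le\mathbb E\operatorname{val}_F(T)\le g_0$. ∎

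We now compare $g_i$ with $g_{i+1}$. Fix $i<N$ and an admissible $F$ on $V(\Gamma_i)$, and write $m=m_i$. For the random array put $y_j=\operatorname{val}_F(R_j)$, where the value is computed with $p^{i+1}$. The restriction of $F$ to any copy of $\Gamma_{i+1}$ is admissible, so
$$\mathbb E[y_j\mid R_1,\dots,R_{j-1}]\le g_{i+1}.\tag{3}$$

Call an array *regular* if, for every $l$ and every $x\in R_l$, the $F$-neighbours of $x$ in $R_1\cup\dots\cup R_{l-1}$ form a clique of $F$.

**Lemma 8.** The random array is regular with probability at least $1-\delta/N$.

*Proof.* For $l\ge2$, condition on $R_1,\dots,R_{l-1}$ and let $U$ be their union, so $|U|\le\mu^2$. Since $F$ has no induced 4-cycle, the common neighbours of two nonadjacent vertices form a clique. Thus there are at most $k$ of them.

Consequently, at most $k\mu^4$ vertices have two nonadjacent $F$-neighbours in $U$. The row $R_l$ lies in one of $q$ disjoint copies, chosen uniformly. So it contains such a vertex with probability at most $k\mu^4/q$. Summing over $l$ gives at most $k\mu^5/q\le\delta/N$. ∎

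**Lemma 9.** If $p^i$ is uniform, then
$$g_i\le g_{i+1}+\frac\delta N+\frac2m+\sqrt{\frac{\ln m}m}.$$

*Proof.* Fix a regular array, and let $T=(v_1,\dots,v_m)$ be its random transversal. Fix $l$ and condition on $v_l$. The events $v_jv_l\in E(F)$, for $j<l$, are then independent. The $j$-th has probability at most $y_j$, because the $F$-neighbours of $v_l$ in $R_j$ form a clique.

By Hoeffding's inequality, the probability that more than $\sum_{j=1}^my_j+\sqrt{m\ln m}$ of these events occur is at most $m^{-2}$. So with probability at least $1-1/m$ this happens for no $l$. In that case every $F$-clique in $T$ has at most $1+\sum_jy_j+\sqrt{m\ln m}$ entries, as one sees from its last entry. Therefore, for this array,
$$\mathbb E\operatorname{val}_F(T)\le\frac1m\sum_jy_j+\frac2m+\sqrt{\frac{\ln m}m}.$$
Average over arrays, using (3), Lemma 8, and the fact that values are at most 1. ∎

**Proof of Theorem 1(a).** Put $\delta=\theta/3$. Choose an integer $s\ge2$, depending only on $\delta$, such that
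$$\sum_{j\ge s}\Bigl(\frac2{j^3}+\sqrt{\frac{3\ln j}{j^3}}\Bigr)\le\delta.$$
Given $k$, take $N=m_N=\lceil k/\delta\rceil$ and $m_i=(i+s)^3$ for $i<N$. Let every $p^i$ be uniform.

By (2) and Lemma 9, $g_0\le3\delta=\theta$. So the resulting graph $G_k$ is $(k,\theta)$-resistant. Also $d_l\le(l+s+1)^6$ for all $l\le N$. Lemma 6 gives $\operatorname{scol}_r(G_k)=O(\log^7r)$, uniformly in $k$. ∎

This completes the disproof of Conjecture A.

## 5. Nearly logarithmic growth

Geometric weights make the loss at each step exponentially small, provided we only seek bounds of at least $3/4$.

**Lemma 10.** Let $i<N$ and let $b\ge16$ be an integer. Suppose that $m_i=b^2$ and
$$p^i_j=\frac{2^{-\lceil j/b\rceil}}{b(1-2^{-b})}\qquad(1\le j\le b^2).$$
Put $g=\max(g_{i+1},\frac34)$. Then $g_i\le g+\delta/N+2^{1-b}+b^2e^{-b/64}$.

*Proof.* Keep the notation of Section 4. Write $p=p^i$ and $\tau_j=\sum_{l>j}p_l$. Define a nondecreasing function $\Phi:\{0,1\}^m\to[0,1]$ by
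$$\Phi(\xi)=\max_{1\le j\le m}\Bigl(\sum_{l<j}p_l\xi_l+p_j+\frac{\tau_j}2\Bigr).$$
For $x\in[0,1]^m$, let $\overline\Phi(x)$ be the expectation of $\Phi$ at independent Bernoulli variables with means $x_1,\dots,x_m$. This function extends $\Phi$. It is nonnegative, and it is affine and nondecreasing in each variable.

*Step 1: bounding the value by $\Phi$.* Fix a regular array and let $T=(v_1,\dots,v_m)$ be its random transversal. Put
$$Q_j=\Bigl\{u\in R_j:\sum_{l>j,\ uv_l\in E(F)}p_l>\frac{\tau_j}2\Bigr\},\qquad\xi_j=\mathbf 1[v_j\in Q_j].$$
Any two vertices of $Q_j$ have a common $F$-neighbour $v_l$ with $l>j$. By regularity, $Q_j$ is a clique. It depends only on $v_{j+1},\dots,v_m$, so
$$\mathbb E[\xi_j\mid v_{j+1},\dots,v_m]\le y_j.\tag{4}$$

We claim that $\operatorname{val}_F(T)\le\Phi(\xi)$. Let $C$ index an $F$-clique in $T$. Let $j$ be the least index in $C$ with $\xi_j=0$, or $j=m$ if there is none. Every index $l<j$ in $C$ has $\xi_l=1$. The indices $l>j$ in $C$, if any, correspond to neighbours of $v_j\notin Q_j$, so their total weight is at most $\tau_j/2$. The claim follows.

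*Step 2: passing to independent variables.* By (4), we can replace $\xi_1,\xi_2,\dots,\xi_m$, in this order, by $y_1,y_2,\dots,y_m$ without decreasing the expectation of $\overline\Phi$. At the $j$-th replacement we condition on $v_{j+1},\dots,v_m$, which determine $\xi_{j+1},\dots,\xi_m$. Thus, for a regular array, $\mathbb E\operatorname{val}_F(T)\le\overline\Phi(y_1,\dots,y_m)$.

Now let the array be random, without conditioning on regularity. By (3), we can replace $y_m,y_{m-1},\dots,y_1$, in this order, by $g$. With Lemma 8 this gives
$$\mathbb E\operatorname{val}_F(T)\le\frac\delta N+\mathbb E\,\overline\Phi(y_1,\dots,y_m)\le\frac\delta N+\mathbb E\,\Phi(\zeta),$$
where $\zeta_1,\dots,\zeta_m$ are independent Bernoulli variables with mean $g$.

*Step 3: estimating $\mathbb E\,\Phi(\zeta)$.* We have $\Phi(\zeta)\le\sum_lp_l\zeta_l+\max_j\Delta_j$, where
$$\Delta_j=p_j+\frac{\tau_j}2-\sum_{l>j}p_l\zeta_l\le1.$$
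If $j>m-b$, then $\Delta_j\le p_j+\tau_j\le2^{1-b}$.

If $j\le m-b$, each of the next $b$ weights is at least $p_j/2$, so $\tau_j\ge bp_j/2\ge8p_j$. Then $\Delta_j>0$ forces $\sum_{l>j}p_l\zeta_l<5\tau_j/8$, whereas this sum has mean at least $3\tau_j/4$. Since $\sum_{l>j}p_l^2\le p_j\tau_j$, Hoeffding's inequality gives
$$\Pr[\Delta_j>0]\le\exp\Bigl(-\frac{2(\tau_j/8)^2}{p_j\tau_j}\Bigr)\le e^{-b/64}.$$
Hence $\mathbb E\,\Phi(\zeta)\le g+2^{1-b}+b^2e^{-b/64}$. ∎

**Proof of Theorem 1(b) and (c).** Put $\delta=1/40$ and $b_i=\lceil128\ln(i+s)\rceil$. Here $s\ge2$ is an absolute constant, large enough that
$$\sum_{i\ge0}\bigl(2^{1-b_i}+b_i^2e^{-b_i/64}\bigr)\le\delta.$$
Take $m_N=2k$. For $i<N$, take $m_i=b_i^2$ with the weights of Lemma 10. For every choice of $N$, (2) and Lemma 10 give $g_0\le\frac34+2\delta=\frac45$. So the resulting graph $G_k$ is $(k,\frac45)$-resistant.

In Lemma 6, the terms with $l\le N-2$ contribute $O(\log r\,(\log\log r)^4)$. The other two terms can occur only if $N\le1+\log r$. They then contribute $O(k(\log\log r)^2)$.

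For (b), take $N=2k$. If $N\le1+\log r$, then $k=O(\log r)$, and the bound follows.

For (c), take $N=\lceil(2/\alpha)\log(2k)\rceil$. If $N\le1+\log r$, then $k=O(r^{\alpha/2})$. So $\operatorname{scol}_r(G_k)=O(r^\alpha)$.

It remains to bound $n=|V(G_k)|$ in (c). Let $\sigma_i$ be the maximum of $q$, the number of vertices of $\Gamma_i$, and its number of tuples. The construction of $\Gamma_i$ has at most $\sigma_{i+1}^{2m_i}$ copies and at most $\sigma_{i+1}^{2m_i}$ arrays. Each array has at most $\sigma_{i+1}^{m_i}$ transversals. Thus $\sigma_i\le\sigma_{i+1}^{3m_i}$. For large $k$ we have $\sigma_N=k^{O(1)}$, and so
$$\log\log n\le\log\log\sigma_N+\sum_{i<N}\log(3m_i)=O(\log k\cdot\log^{(3)}k).$$
If $k\le\log n$, this yields $\log k=\Omega(\log\log n/\log^{(4)}n)$, as required. If $k>\log n$, the required inequality is immediate, since $n\ge2k$ is large. ∎

## 6. Weighted separators

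Let $\mathcal G$ be a hereditary class with strongly sublinear separators. A separator of a graph also separates its spanning subgraphs, so we may assume that $\mathcal G$ is closed under subgraphs.

A *depth-$r$ minor* is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. We use three known results.

- **(F1)** [8] There is a polynomial $\nabla$, with $\nabla(r)\ge1$, such that every depth-$r$ minor $H$ of a graph in $\mathcal G$ has $|E(H)|\le\nabla(r)|V(H)|$.
- **(F2)** (Recursive separation [9].) For every $\theta>0$ there is $B$ such that every $G\in\mathcal G$ has a set of at most $\theta|V(G)|$ vertices whose deletion leaves components with at most $B$ vertices.
- **(F3)** (Bounded weak colouring numbers; from (F1) and [12].) For every $r$ there is $W$ such that every $G\in\mathcal G$ has a vertex order with $|\mathrm{WR}_r(x)|\le W$ for all $x$. Here $\mathrm{WR}_r(x)$ is the set of vertices $u$ that are earliest on some $x$–$u$ path of length at most $r$. It includes $x$.

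### 6.1 Ordering by volume

The next lemma sorts vertices into levels by weight, with heavier vertices at smaller levels. It is essential that $h$ does not depend on $\eta$.

**Lemma 11.** Let $r\ge1$ be an integer, let $\eta\in(0,1)$, and put $h=\lceil2\nabla(r)\rceil$. There is $B$ with the following property. For every $G\in\mathcal G$ and every positive probability measure $\pi$ on $V(G)$, there are a set $X$ with $\pi(X)\le\eta$, a level function $\ell:V(G)\to\mathbb Z$, and a partition of $V(G)\setminus X$ into *clusters*, such that:

1. For $x\notin X$, let $\mathrm{Up}(x)$ consist of the vertices $u$ with $\ell(u)<\ell(x)$ that are joined to $x$ by a path in $G-X$ of length at most $r$ whose vertices other than $u$ have level at least $\ell(x)$. Then $|\mathrm{Up}(x)|<h$.
2. On any walk of length at most $r$ in $G-X$, all vertices of minimum level lie in one cluster.
3. Every cluster has weak diameter at most $Br$ in $G$.

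*Proof.* We delete three sets, each of measure at most $\eta/3$.

*Step 1: separating the scales.* Put $A=6hr/\eta$ and $J=\lceil3/\eta\rceil$. Let $e(v)=\lfloor\log_A(1/\pi(v))\rfloor$. Choose an integer $j$ such that $X_1=\{v:e(v)\equiv j\pmod J\}$ has measure at most $1/J$. Define
$$\ell(v)=\Bigl\lfloor\frac{e(v)-j}J\Bigr\rfloor,\qquad V_i=\{v\notin X_1:\ell(v)=i\},\qquad a_i=A^{-(iJ+j+1)}.$$
Then $a_{i+1}=A^{-J}a_i$, and
$$Aa_{i+1}<\pi(v)\le a_i\qquad(v\in V_i).\tag{5}$$
Write $V_{<i}$, $V_{\ge i}$ and $V_{>i}$ for the corresponding unions.

*Step 2: packing.* An *$i$-spider* is a set of at most $hr$ vertices of $V_{\ge i}$ that induces a connected subgraph of radius at most $r$ and has at least $h$ neighbours in $V_{<i}$. For each $i$ separately, choose a maximal family of disjoint $i$-spiders, say with $s_i$ members. Contracting them and applying (F1) gives
$$hs_i\le\tfrac h2(s_i+|V_{<i}|),$$
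so $s_i\le|V_{<i}|$.

Let $X_2$ be the union of all chosen spiders. By (5),
$$\pi(X_2)\le hr\sum_i|V_{<i}|\,a_i=hr\sum_{v\notin X_1}\ \sum_{i>\ell(v)}a_i\le2hr\sum_{v\notin X_1}a_{\ell(v)+1}\le\frac{2hr}A=\frac\eta3.$$
The graph $G'=G-X_1-X_2$ has the following property.

> $(*)$ For every $i$ and every $x\in V_{\ge i}\setminus X_2$, fewer than $h$ vertices of $V_{<i}$ can be reached from $x$ by a path in $G'$ of length at most $r$ whose other vertices lie in $V_{\ge i}$.

Indeed, $h$ such paths to distinct vertices, with their last vertices removed, would form an $i$-spider disjoint from the chosen family.

*Step 3: forming clusters.* Put $U_i=V_i\setminus X_2$. Define a graph $H_i$ on $U_i$ by joining $u$ and $v$ if $G'$ has a $u$–$v$ path of length at most $r$ with interior in $V_{>i}$. Fix one such path $P_{uv}$ for each edge of $H_i$.

Apply $(*)$ with $i+1$. For any vertex $x$, the ends of all paths $P_{uv}$ having $x$ in their interior lie in a set of fewer than $h$ vertices. In particular, $x$ is internal to fewer than $h^2$ of these paths.

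So we can greedily select at least $|E(H_i)|/(rh^2)$ internally disjoint paths. They give a depth-$r$ minor on $U_i$, and (F1) implies $|E(H_i)|\le rh^3|U_i|$. Hence the subgraph formed by $U_i$ and all the paths $P_{uv}$ has at most $r^2h^3|U_i|$ vertices.

Apply (F2) to this subgraph with $\theta=\eta/(3r^2h^4A^J)$. Let $Y_i$ be the deleted set and $B$ the bound on component size. Let $Y_i'$ consist of $Y_i\cap U_i$ together with the ends of all paths $P_{uv}$ whose interior meets $Y_i$. Then
$$|Y_i'|\le h|Y_i|\le\tfrac\eta3A^{-J}|U_i|.$$
By (5), weights in $U_i$ differ by a factor at most $A^J$. Thus $\pi(Y_i')\le\frac\eta3\pi(U_i)$.

Put $X=X_1\cup X_2\cup\bigcup_iY_i'$. Let the clusters be the vertex sets of the components of the graphs $H_i-Y_i'$. For each edge of $H_i-Y_i'$, its path avoids $Y_i$. So every cluster has at most $B$ vertices, which gives property 3.

Property 1 follows from $(*)$. For property 2, let $i$ be the minimum level on the walk. Consecutive visits to level $i$ are equal or adjacent in $H_i-Y_i'$. ∎

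### 6.2 A random walk has few records

The next bound is classical, up to the constant, for symmetric random walks on the line (Sparre Andersen). It holds for every stationary reversible chain.

**Lemma 12.** Let $(Z_t)$ be a stationary reversible Markov chain on a finite set, and let $\ell$ be a real function on that set. Call $t\ge1$ a *record* if $\ell(Z_t)<\ell(Z_s)$ for all $0\le s<t$. The expected number of records in $\{1,\dots,r\}$ is at most $2\sqrt r$.

*Proof.* Extend the chain to all integer times. Fix $t$ and put
$$f(x)=\Pr[\ell(Z_s)>\ell(x)\text{ for }1\le s\le t\mid Z_0=x].$$
By reversibility, $t$ is a record with probability $\mathbb Ef(Z_0)$.

Let $E_j$ be the event that $\ell(Z_s)>\ell(Z_j)$ whenever $0<|s-j|\le t$. Given $Z_j$, the past and the future are independent and have the same law. So $\Pr[E_j]=\mathbb E[f(Z_0)^2]$. The events $E_0,\dots,E_t$ are pairwise disjoint. By Cauchy–Schwarz, $\mathbb Ef(Z_0)\le(t+1)^{-1/2}$. Sum over $t$. ∎

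For positive edge weights $c$, let $d(x)$ be the total weight of the edges at $x$. Put $\operatorname{vol}(S)=\sum_{x\in S}d(x)$, and let $\partial S$ be the set of edges with exactly one end in $S$.

**Lemma 13.** For every $\varepsilon\in(0,1)$ there is $D$ with the following property. Let $G\in\mathcal G$ be nonempty, with no isolated vertices and with positive edge weights $c$. Then some nonempty set $S$ of weak diameter at most $D$ satisfies $c(\partial S)\le\varepsilon\operatorname{vol}(S)$.

*Proof.* Put $h=\lceil2\nabla(r)\rceil$ and $\kappa=\lceil16\sqrt r\rceil$. Since $h^\kappa=\exp(O(\sqrt r\log r))$, we can fix $r$ with
$$h^\kappa(1-\varepsilon^2)^{r/2}<\tfrac12.\tag{6}$$
Let $\eta=1/(4r+4)$, let $B$ be given by Lemma 11, and put $D=(B+2)r$. Suppose that no suitable $S$ exists.

Let $(Z_t)$ be the stationary random walk with transition probabilities $P(x,y)=c(xy)/d(x)$ and distribution $\pi(x)=d(x)/\operatorname{vol}(V(G))$. Apply Lemma 11 to $\pi$.

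For $x\notin X$, let $L(x)$ be the set of vertices obtained from $x$ by at most $\kappa$ moves, each from a vertex $y$ to a vertex of $\mathrm{Up}(y)$. Then $|L(x)|\le h^\kappa$. For a cluster $C$, put
$$\Omega_C=\{x:\operatorname{dist}_G(x,C)\le r\},\qquad S_C=\{x\in\Omega_C\setminus X:L(x)\cap C\ne\emptyset\}.$$
Each vertex lies in at most $h^\kappa$ of the sets $S_C$, so $\sum_C\pi(S_C)\le h^\kappa$.

*A lower bound.* Call the walk $Z_0,\dots,Z_r$ *good* if it avoids $X$, and both it and its reversal have at most $\kappa$ records. By Lemma 12 and Markov's inequality, it is good with probability at least $1-\frac14-\frac18-\frac18=\frac12$.

Consider a good walk, and let $C$ be the cluster containing its vertices of minimum level. If $t$ is a record and $s$ is the previous record (or $0$), then $Z_t\in\mathrm{Up}(Z_s)$. The last record, or time $0$ if there is none, has minimum level. Thus $Z_0\in S_C$. By reversal, $Z_r\in S_C$. The whole walk lies in $\Omega_C$. Therefore
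$$\tfrac12\le\sum_C\langle\mathbf 1_{S_C},P_C^r\mathbf 1_{S_C}\rangle_\pi,\tag{7}$$
where $P_C$ is the submatrix of $P$ indexed by $\Omega_C$.

*An upper bound.* We use the standard proof of Cheeger's inequality. The matrix $P_C$ is nonnegative and self-adjoint with respect to $\pi$. By Perron–Frobenius, its norm $\beta$ is an eigenvalue with a nonnegative eigenvector $f$. Extend $f$ by zero and normalise so that $\sum_xd(x)f(x)^2=1$. Then
$$\sum_{xy\in E(G)}c(xy)(f(x)\pm f(y))^2=1\pm\beta.$$
For $s>0$, the set $\{f^2>s\}$ lies in $\Omega_C$, so it has weak diameter at most $D$. Our assumption and Cauchy–Schwarz give
$$\varepsilon=\varepsilon\int_0^\infty\operatorname{vol}(\{f^2>s\})\,ds\le\int_0^\infty c(\partial\{f^2>s\})\,ds=\sum_{xy\in E(G)}c(xy)|f(x)^2-f(y)^2|\le\sqrt{1-\beta^2}.$$
So $\beta\le\sqrt{1-\varepsilon^2}$. The right side of (7) is therefore at most $h^\kappa(1-\varepsilon^2)^{r/2}$, contradicting (6). ∎

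### 6.3 Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Assume $\varepsilon<1$. Put the vertices of cost zero into $X$ and delete them. Give each remaining edge the weight $c(uv)=\min(\rho(u),\rho(v))$. By (F1), $G$ is $\lfloor2\nabla(0)\rfloor$-degenerate, so it has an orientation with outdegrees at most $2\nabla(0)$. Hence the total edge weight is at most $2\nabla(0)\rho(V(G))$.

Take $D$ from Lemma 13 for $\varepsilon'=\varepsilon/(4\nabla(0))$. Repeatedly remove from the current graph an isolated vertex or, if there is none, a set $S$ given by Lemma 13. This partitions the vertices into parts of weak diameter at most $D$ in $G$.

The volumes of the parts, each measured when it is removed, sum to at most twice the total edge weight. So the edges between different parts have total weight at most $4\varepsilon'\nabla(0)\rho(V(G))=\varepsilon\rho(V(G))$. Add a cheaper end of each such edge to $X$. Every component of $G-X$ then lies in one part. ∎

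**Proof of Theorem 4.** Let $w$ be the weights measuring balance. Scale so that $\rho(V(G))=1$; the case of zero total cost is trivial. Put $\varepsilon=1/(2t)$. Take $D$ from Theorem 3, and take $W$ and a vertex order from (F3) with $r=D$. Define
$$M(u)=\{x:u\in\mathrm{WR}_D(x)\},\qquad Z=\{u:\rho(M(u))>\varepsilon/W\}.$$
Since $\sum_u\rho(M(u))\le W$, we have $|Z|\le2tW^2$. This bound depends only on $\mathcal G$ and $t$.

Apply Theorem 3 to $G-Z$, obtaining a set $X$ with $\rho(X)\le\varepsilon$. Let $K$ be the vertex set of a component of $G-Z-X$, and fix $x\in K$. Each $y\in K$ is joined to $x$ by a path of length at most $D$ in $G-Z$. The earliest vertex $u$ of this path lies in $\mathrm{WR}_D(x)\setminus Z$ and satisfies $y\in M(u)$. Thus $K$ is covered by at most $W$ sets of cost at most $\varepsilon/W$, and $\rho(K)\le\varepsilon$.

At most one component of $G-Z-X$ has $w$-weight greater than $w(V(G))/2$. If there is one, add it to $X$. Now $X\cup Z$ is a balanced separator and $\rho(X)\le2\varepsilon=1/t$. ∎

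## 7. Remaining questions

Theorems 1(b) and 2 leave a gap of $(\log\log r)^4$. In particular, we do not know whether $\operatorname{scol}_r=O(\log r)$ implies fractional treewidth-fragility.

An algorithmic form of Conjecture A would have given a polynomial-time approximation scheme for maximum weight independent set on every hereditary class with strongly sublinear separators. Theorem 1 rules out this route, but does not decide whether such a scheme exists.

## References

1. M. DeVos, G. Ding, B. Oporowski, D. Sanders, B. Reed, P. Seymour, D. Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. *J. Combin. Theory Ser. B* 91 (2004).
2. Z. Dvořák. Sublinear separators, fragility and subexponential expansion. *European J. Combin.* 52 (2016). arXiv:1404.7219.
3. Z. Dvořák. On classes of graphs with strongly sublinear separators. *European J. Combin.* 71 (2018). arXiv:1710.03117.
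4. Z. Dvořák. On weighted sublinear separators. *J. Graph Theory* 100 (2022). arXiv:2007.11853.
5. Z. Dvořák. Approximation metatheorems for classes with bounded expansion. arXiv:2103.08698.
6. Z. Dvořák, D. Gonçalves, A. Lahiri, J. Tan, T. Ueckerdt. On comparable box dimension. *SoCG 2022*. arXiv:2203.07686.
7. Z. Dvořák, R. McCarty, S. Norin. Sublinear separators in intersection graphs of convex shapes. *SIAM J. Discrete Math.* 35 (2021). arXiv:2001.01552.
8. Z. Dvořák, S. Norin. Strongly sublinear separators and polynomial expansion. *SIAM J. Discrete Math.* 30 (2016). arXiv:1504.04821.
9. R. Lipton, R. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980). For the statement for general classes, see also Section 2 of Z. Dvořák, D. Wood, Product structure of graph classes with strongly sublinear separators, arXiv:2208.10074.
10. A. Munaro. Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number. arXiv:2609.24684 (2026).
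11. M. Romero, M. Wrochna, S. Živný. Treewidth-pliability and PTAS for Max-CSPs. *SODA 2021*.
12. X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.* 309 (2009).
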